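\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Lem}[theorem]{Lemma}
\newtheorem{Cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Convolution factors of spectral measures: tilings, Parseval identities and Fourier frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every convolution factorization $\mu*\nu$ of a spectral measure on $\R^d$ is a tiling: the map $(x,y)\mapsto x+y$ is injective on a set of full $\mu\times\nu$ measure. No self-similarity, absolute continuity or moment condition is assumed. The same holds for Lebesgue measure on a bounded translational tile or on a bounded centrally symmetric set. It follows that each factor satisfies an exact Parseval identity and has nearly tight Fourier frames. We extend Fuglede's lattice theorem to measures and Lewis's dichotomy to all bounded tiles. We also prove the unfair $0$--$1$ polynomial conjecture when the product is palindromic, and answer a question of Gabardo and Lai on complementary spectra.
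\end{abstract}

\maketitle

\section{Introduction}

Write $e_\xi(x)=e^{2\pi i\langle \xi,x\rangle}$. A Borel probability measure $\sigma$ on $\R^d$ is \emph{spectral}, with \emph{spectrum} $\Lambda$, when $(e_\lambda)_{\lambda\in\Lambda}$ is an orthonormal basis of $L^2(\sigma)$. We do not require compact support. For a measurable set $Q$ with $0<|Q|<\infty$, let $\cL_Q$ be normalized Lebesgue measure on $Q$. Fuglede \cite{Fu} proved that $Q$ is a fundamental domain of a lattice $\Gamma$ exactly when the dual lattice $\Gamma^*$ is a spectrum of $\cL_Q$. His conjecture that $\cL_Q$ is spectral exactly when $Q$ tiles by translations has been disproved in higher dimensions \cite{T,KM}, and recently in the plane \cite{Zh}.

Singular spectral measures, discovered by Jorgensen and Pedersen \cite{JP}, come with no evident tiling. Gabardo and Lai \cite{GL} proposed that convolution should play this role. Call $\mu$ a \emph{factor} of $\sigma$ if $\sigma=\mu*\nu$ for some probability measure $\nu$. Building on work of Lewis \cite{Le}, they proved that all factors of $\cL_{[0,1]^d}$ are spectral. They asked for which fundamental domains $Q$ the corresponding statement $\mathcal F(Q)$ holds, and conjectured that the compactly supported spectral measures on the line are exactly the factors of such measures $\cL_Q$. They also observed that a non-spectral tile makes $\mathcal F(Q)$ false for some $Q$. This leaves a basic problem.

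\medskip
\noindent{\bf Question:} {\it Is a convolution factorization of a spectral measure really a tiling, and which Fourier expansions do the factors inherit?}
\medskip

Let $X,Y$ be independent with laws $\mu,\nu$. We call the factorization $\sigma=\mu*\nu$ \emph{direct} if there is a Borel map $p$ such that
\[
X=p(X+Y)\quad\text{almost surely.}
\]
In that case the sets $E_y=\{z:z-p(z)=y\}$ partition $\R^d$, and for $\nu$-almost every $y$ the translate $\mu*\delta_y$ is concentrated on $E_y$. So $\sigma$ is tiled by a family of translates of $\mu$, possibly uncountable. Our main result is the following.

\begin{theorem}\label{main}
Let $\sigma$ be one of the following measures on $\R^d$:
\begin{enumerate}
\item[(a)] any spectral measure;
\item[(b)] $\cL_Q$, where $Q$ is a bounded translational tile;
\item[(c)] $\cL_Q$, where $Q$ is a bounded centrally symmetric set.
\end{enumerate}
Then every factorization $\sigma=\mu*\nu$ is direct. In case {\rm (c)} both factors are centrally symmetric.
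\end{theorem}

Recall that $\mu$ has a \emph{Fourier frame} with bounds $0<A\le B<\infty$ if, for some countable set $\Lambda$,
\[
A\|f\|^2\le\sum_{\lambda\in\Lambda}|\langle f,e_\lambda\rangle|^2\le B\|f\|^2,\qquad f\in L^2(\mu).
\]

\begin{theorem}\label{frames}
Let $\mu,\nu$ be Borel probability measures on $\R^d$.
\begin{enumerate}
\item[(i)] A set $\Lambda$ is a spectrum of $\mu*\nu$ if and only if $\{(\lambda,\lambda):\lambda\in\Lambda\}$ is a spectrum of $\mu\times\nu$. In that case
\begin{equation}\label{pars}
\sum_{\lambda\in\Lambda}|\wh\nu(\lambda)|^2\,|\langle f,e_\lambda\rangle_{L^2(\mu)}|^2=\|f\|_{L^2(\mu)}^2,\qquad f\in L^2(\mu),
\end{equation}
and a subset of $\Lambda$ gives a Fourier frame for $\mu$.
\item[(ii)] If $\mu$ is a factor of any measure listed in Theorem \ref{main}, then for every $\varepsilon>0$ it has a Fourier frame with $B/A\le1+\varepsilon$.
\end{enumerate}
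\end{theorem}

Thus, for every fundamental domain in every dimension, $\mathcal F(Q)$ becomes true if orthonormal bases are replaced by weighted Parseval frames or by nearly tight frames. The first half of question (Q3) of \cite{GL} asks whether singular measures with Fourier frames can be produced by factoring absolutely continuous measures. For the sets above, every factor is such a source of frames. We also obtain a Fourier characterization of the class of measures in the conjecture of Gabardo and Lai. For $\nu=\delta_0$ it is Fuglede's lattice theorem.

\begin{Cor}\label{lattice}
Let $\Gamma$ be a full-rank lattice. Then $\mu*\nu=\cL_Q$ for some fundamental domain $Q$ of $\Gamma$ if and only if $\{(\gamma,\gamma):\gamma\in\Gamma^*\}$ is a spectrum of $\mu\times\nu$.
\end{Cor}

The closest earlier results concern self-affine measures. Deng and Chen \cite{DC} proved that a spectral self-affine measure has equal weights and that its digits can be recovered almost surely. From this An, Liu and Wei \cite{ALW} deduced \eqref{pars} when $\mu$ is the finite measure formed by the first $k$ digits. Theorems \ref{main} and \ref{frames} remove the self-affine structure and allow both factors to be continuous. Under additional structural hypotheses one can sometimes conclude that a factor is spectral; see \cite{KLLL,Zho}.

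For an interval, Lewis found that the factors are either both singular continuous, or one is discrete and the other absolutely continuous. Part (ii) below extends this dichotomy. It also extends \cite[Proposition 4.1]{GL}, for the sets considered here, where one factor is assumed to be of the form $\cL_\Omega$.

\begin{theorem}\label{dich}
Let $\sigma$ be as in Theorem \ref{main}.
\begin{enumerate}
\item[(i)] A factor of $\sigma$ that has an atom is the uniform measure on a finite set.
\item[(ii)] If $\sigma=\cL_Q=\mu*\nu$, then either both factors are singular continuous, or one is uniform on a finite set $F$ and the other is $\cL_\Omega$, where the sets $\Omega+a$, $a\in F$, partition $Q$ up to null sets.
\item[(iii)] If $\sigma$ is the law of an almost surely convergent series $\sum_kX_k$ of independent random vectors, then every $X_k$ is almost surely a function of the sum.
\end{enumerate}
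\end{theorem}

In particular, every spectral infinite convolution of discrete measures, in any dimension, has equal weights at each level and almost surely unique expansions.

The discrete counterpart of our question is the \emph{unfair $0$--$1$ polynomial conjecture}. It states that if a polynomial $C$ with coefficients in $\{0,1\}$ is a product of two monic polynomials with nonnegative real coefficients, then both factors have coefficients in $\{0,1\}$; see \cite{Gh,Dv}.

\begin{theorem}\label{unfair}
The unfair $0$--$1$ polynomial conjecture holds for $C=\sum_{s\in S}x^s$ whenever $C$ is palindromic, or $S$ tiles $\Z$, or the uniform measure on $S$ is spectral.
\end{theorem}

The palindromic case is sometimes credited to Krasner and Ranulac \cite{KR}. Their argument, for $C=1+x+\dots+x^{n-1}$, uses the symmetry of the \emph{factors}, which is automatic when all roots lie on the unit circle. Hasanbegovi\'c \cite{Ha} shows that it suffices for one factor to have symmetric support. We know of no earlier proof that assumes only the symmetry of $C$.

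Finally, we give an affirmative answer to question (Q4) of \cite{GL}. Related tiling questions for spectra of self-similar measures are studied in \cite{AFJ}.

\begin{theorem}\label{compl}
Let $\mu*\nu=\cL_{[0,1]}$. For every spectrum $\Lambda_\mu$ of $\mu$ there is a spectrum $\Lambda_\nu$ of $\nu$ such that every integer is uniquely a sum $\lambda+\lambda'$ with $\lambda\in\Lambda_\mu$, $\lambda'\in\Lambda_\nu$, and every such sum is an integer.
\end{theorem}

The idea behind Theorem \ref{main} is as follows. Put $Z=X+Y$, and let $f$ and $g$ have mean zero. At each nonzero point of a spectrum containing $0$, one of $\wh\mu,\wh\nu$ vanishes. Consequently $\E[f(X)\mid Z]$ and $\E[g(Y)\mid Z]$ have disjoint Fourier expansions, and are orthogonal. On the other hand, once $Z$ is known, $X$ and $Y$ move in opposite directions. Increasing functions of them therefore have negative conditional covariance, unless $X$ is determined by $Z$. These two facts, with independence, force directness.

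We prove Theorem \ref{main} in Section 2 and the results on frames in Section 3. Section 4 contains the proofs of Theorems \ref{dich} and \ref{unfair}. Section 5, which is independent of the others, treats complementary spectra. Section 6 lists what remains unanswered.

\section{Direct factorizations}

Throughout, $X,Y$ are independent with laws $\mu,\nu$, and $Z=X+Y$ has law $\sigma$. The Fourier transform of a finite complex measure $\tau$ is $\wh\tau(\xi)=\int\overline{e_\xi}\,d\tau$. For bounded Borel functions $f,g$, choose a bounded Borel function $P_{f,g}$ with
\[
P_{f,g}(Z)=\E[f(X)g(Y)\mid Z].
\]
Integrating against a test function of $Z$ shows that
\begin{equation}\label{conv}
P_{f,g}\,\sigma=(f\mu)*(g\nu).
\end{equation}
The operator $f\mapsto P_{f,1}$ was used in this subject by Dutkay, Han and Weber \cite{DHW}. Our first lemma is the equality case of Chebyshev's covariance inequality.

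\begin{Lem}\label{cheb}
Suppose that $\int P_{f,1}P_{1,g}\,d\sigma=0$ for all bounded real Borel functions $f,g$ with $\int f\,d\mu=\int g\,d\nu=0$. Then the factorization is direct.
\end{Lem}

\begin{proof}
Let $\kappa_z$ be a regular conditional law of $X$ given $Z=z$. Fix $1\le i\le d$, and put $f(x)=\arctan x_i-c$ and $g(y)=\arctan y_i-c'$, with constants chosen to make the means zero. Expanding the product gives
\begin{multline*}
\iiint\big(f(x)-f(x')\big)\big(g(z-x)-g(z-x')\big)\,d\kappa_z(x)\,d\kappa_z(x')\,d\sigma(z)\\
=2\,\E[f(X)g(Y)]-2\int P_{f,1}P_{1,g}\,d\sigma.
\end{multline*}
The first term on the right vanishes by independence, and the second by hypothesis. The integrand on the left is nonpositive, and is strictly negative if $x_i\ne x_i'$. Hence, for $\sigma$-almost every $z$, the coordinate $x_i$ is constant $\kappa_z$-almost everywhere. This holds for each $i$, so $\kappa_z$ is a point mass $\delta_{p(z)}$, and $X=p(Z)$ almost surely.
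\end{proof}

A positive Borel measure $\rho$ is a \emph{Plancherel measure} for $\sigma$ if
\[
\int|\wh{F\sigma}|^2\,d\rho=\int|F|^2\,d\sigma,\qquad F\in L^2(\sigma).
\]
Taking $F=e_\eta$ gives $\int|\wh\sigma(\xi-\eta)|^2d\rho(\xi)=1$. So the $\rho$-measure of each compact set has a finite bound that depends only on that set and on $\sigma$.

\begin{Prop}\label{key}
Suppose that $\sigma$ has a Plancherel measure $\rho$ such that $\wh\sigma=0$ $\rho$-almost everywhere on $\R^d\setminus\{0\}$. Then every factorization of $\sigma$ is direct.
\end{Prop}

\begin{proof}
Let $f,g$ be as in Lemma \ref{cheb}. Polarization and \eqref{conv} give
\[
\int P_{f,1}P_{1,g}\,d\sigma=\int\wh{f\mu}\;\wh\nu\;\overline{\wh\mu\;\wh{g\nu}}\;d\rho.
\]
The last integrand has modulus $|\wh\sigma|\,|\wh{f\mu}|\,|\wh{g\nu}|$. It vanishes $\rho$-almost everywhere away from the origin. It also vanishes at the origin, since $\wh{f\mu}(0)=0$. Now apply Lemma \ref{cheb}.
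\end{proof}

For a tile, the required measure is a multiple of the diffraction measure of the tiling set. This is the Euclidean form of the positive definite weak tilings of \cite{KMMS}. We include the construction.

\begin{Lem}\label{tile}
If $Q$ is a bounded translational tile, then $\sigma=\cL_Q$ satisfies the hypothesis of Proposition \ref{key}.
\end{Lem}

\begin{proof}
Let $(Q+t)_{t\in J}$ be a tiling, and let $J_R=J\cap B(0,R)$. This is a finite set; call its cardinality $N_R$. For large $R$ put
\[
d\rho_R(\xi)=\frac{|Q|}{N_R}\Big|\sum_{t\in J_R}e_t(\xi)\Big|^2d\xi.
\]
Extend $F\in L^2(\sigma)$ by zero outside $Q$, and write $F_t=F(\cdot-t)$. The functions $F_t$, $t\in J$, have disjoint supports up to null sets. By Plancherel's theorem, each $\rho_R$ is therefore a Plancherel measure for $\sigma$. In particular these measures are locally uniformly bounded, and some sequence of them, with $R\to\infty$, has a vague limit $\rho$.

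For $h\in\R^d$, Plancherel's theorem also gives
\begin{equation}\label{shift}
\int|1-e_h|^2\,|\wh{F\sigma}|^2\,d\rho_R
=\frac1{|Q|N_R}\Big\|\sum_{t\in J_R}(F_t-F_{t+h})\Big\|_{L^2(dx)}^2.
\end{equation}
At almost every point, at most two terms of the sum are nonzero. Thus \eqref{shift} is at most $2|Q|^{-1}\|F-F_h\|_{L^2(dx)}^2$, which tends to zero as $h\to0$, uniformly in $R$. By the truncation inequality for characteristic functions, the finite measures $|\wh{F\sigma}|^2\rho_R$ form a tight family. No mass is lost in the limit, so $\rho$ is a Plancherel measure for $\sigma$.

Now take $F=\chi_Q$, and let $Q\subset B(0,r)$. Up to null sets, $U_R=Q+J_R$ lies between $B(0,R-r)$ and $B(0,R+r)$. For fixed $h$, the right side of \eqref{shift} equals
\[
\frac{|U_R\,\triangle\,(U_R+h)|}{|U_R|}=O(1/R).
\]
Hence $\int|1-e_h|^2|\wh\sigma|^2d\rho=0$ for every $h$. This forces $|\wh\sigma|^2\rho$ to be concentrated at the origin.
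\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In case (a), a translate of a spectrum is again a spectrum, so we may choose one with $0\in\Lambda$. Counting measure on $\Lambda$ is a Plancherel measure, and orthogonality to $e_0$ says that $\wh\sigma=0$ on $\Lambda\setminus\{0\}$. Proposition \ref{key} applies. Case (b) follows from the same proposition and Lemma \ref{tile}.

In case (c), translate so that $Q=-Q$. Both factors have compact support. After translating them in opposite directions we may assume that $\E X=0$. Since $\E Z=0$, also $\E Y=0$. Define bounded functions $p,q,r$ on $Q$ by
\[
p(Z)=\E[X\mid Z],\qquad q(z)=z-p(z),\qquad r(Z)=\E[\langle X,Y\rangle\mid Z].
\]
Then $q(Z)=\E[Y\mid Z]$. By \eqref{conv} and the commutativity of convolution,
\[
\sum_{i=1}^d(p_i\sigma)*(q_i\sigma)=\sum_{i=1}^d(x_i\mu)*\nu*\mu*(y_i\nu)=(r\sigma)*\sigma.
\]
The two sides have continuous densities, because each is a sum of convolutions of bounded integrable functions. Evaluating the densities at $0$ and using $Q=-Q$, we get
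\[
\E\langle p(Z),q(-Z)\rangle=\E\,r(Z)=\E\langle X,Y\rangle=0.
\]
Substitute $q(-Z)=-Z-p(-Z)$, and note that
\[
\E\langle p(Z),Z\rangle=\E\langle X,Z\rangle=\E|X|^2.
\]
Since $-Z$ has the same law as $Z$, it follows that
\[
\E|X|^2=-\E\langle p(Z),p(-Z)\rangle\le\E|p(Z)|^2\le\E|X|^2.
\]
Both inequalities are equalities. The second gives $X=p(Z)$, and the first gives $p(-Z)=-p(Z)$, almost surely. Therefore $(-X,-Y)=(p(-Z),q(-Z))$ has the same law as $(X,Y)$.
\end{proof}

\section{The frame property}

\begin{Prop}\label{inherit}
If $\sigma=\mu*\nu$ is direct and $\rho$ is a Plancherel measure for $\sigma$, then $|\wh\nu|^2\rho$ is a Plancherel measure for $\mu$.
\end{Prop}

\begin{proof}
For $f\in L^2(\mu)$ put $F=f\circ p$. Then $F(Z)=f(X)$ almost surely. Hence $\|F\|_{L^2(\sigma)}=\|f\|_{L^2(\mu)}$ and $\wh{F\sigma}=\wh{f\mu}\,\wh\nu$. Apply the Plancherel identity to $F$.
\end{proof}

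Each measure in Theorem \ref{main} has a Plancherel measure: counting measure on a spectrum in case (a), and $|Q|\,d\xi$ in the other cases. So each of its factors has one too.

To remove the weights we use a discretization theorem that rests on the solution of the Kadison--Singer problem. The method goes back to Nitzan, Olevskii and Ulanovskii \cite{NOU} and Freeman and Speegle \cite{FS}. We need the following case of a result of Bownik.

\begin{theorem}[{\cite[Corollary 7.7]{Bo}}]\label{bownik}
Let $(T,\rho)$ be a $\sigma$-finite measure space and $H$ a separable Hilbert space. Let $\psi:T\to H$ be measurable, with $\|\psi(t)\|\le1$ and
\[
\int_T|\langle f,\psi(t)\rangle|^2\,d\rho(t)=\|f\|^2,\qquad f\in H.
\]
For every $0<\delta<1$ there are $a>0$ and a sequence $(t_n)$ in $T$, possibly with repetitions, such that $(\psi(t_n))$ is a frame with bounds $(1-\delta)a$ and $(1+\delta)a$.
\end{theorem}

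\begin{proof}[Proof of Theorem \ref{frames}]
(i) The map $U:F\mapsto F(x+y)$ is an isometry from $L^2(\mu*\nu)$ into $L^2(\mu\times\nu)$, and $Ue_\lambda=e_{(\lambda,\lambda)}$. If the latter functions form an orthonormal basis, then so do the $e_\lambda$. Conversely, let $\Lambda$ be a spectrum of $\mu*\nu$. By Theorem \ref{main}, $(X,Y)=(p(Z),Z-p(Z))$ almost surely. So $U$ is onto, and it carries the basis to a basis.

Identity \eqref{pars} is Proposition \ref{inherit} for counting measure on $\Lambda$. Apply Theorem \ref{bownik} with $T=\Lambda$, the weights $|\wh\nu(\lambda)|^2$, and $\psi(\lambda)=e_\lambda\in L^2(\mu)$. This gives a frame $(e_{\lambda_n})$ with $\lambda_n\in\Lambda$ and some bounds $A,B$. Testing the upper bound on $e_\lambda$ shows that no frequency occurs more than $B$ times. Deleting repetitions leaves a frame with bounds $A/B$ and $B$.

(ii) Apply Theorem \ref{bownik} to a Plancherel measure for $\mu$, with $T=\R^d$ and $\psi(\xi)=e_\xi$. We obtain a frame $(e_{\lambda_n})$ with bounds $(1\pm\delta)a$. The map $\xi\mapsto e_\xi$ is continuous into $L^2(\mu)$, so we can choose \emph{distinct} points $\lambda_n'$ with
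\[
\sum_n\|e_{\lambda_n}-e_{\lambda_n'}\|^2\le\delta^2a.
\]
By the triangle inequality in $\ell^2$, the system $(e_{\lambda_n'})$ has frame bounds $(\sqrt{1-\delta}-\delta)^2a$ and $(\sqrt{1+\delta}+\delta)^2a$ when $\delta$ is small. Their ratio tends to $1$ as $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lattice}]
By Theorem \ref{frames}(i), it suffices to show that $\Gamma^*$ is a spectrum of $\sigma$ exactly when $\sigma=\cL_Q$ for a fundamental domain $Q$. One direction is Fuglede's theorem. For the other, orthogonality says that the image of $\sigma$ in $\R^d/\Gamma$ is Haar measure. Thus $\sigma$ has a density $\varphi$ with $\sum_{\gamma\in\Gamma}\varphi(x+\gamma)$ constant almost everywhere. Completeness says that every function in $L^2(\sigma)$ agrees $\sigma$-almost everywhere with a $\Gamma$-periodic function. So for almost every $x$ only one term of that sum is nonzero. Hence $Q=\{\varphi>0\}$ is a fundamental domain, and $\varphi$ is constant on it.
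\end{proof}

Theorem \ref{frames} also turns any obstruction to frames into an obstruction to spectrality that survives convolution. For example, the middle-third Cantor measure has no Fourier frame \cite{DLT,FSW}. Its convolution with an arbitrary probability measure is therefore never spectral.

\section{Lewis's dichotomy and $0$--$1$ polynomials}

\begin{proof}[Proof of Theorem \ref{dich}]
(i) Let $\nu$ be a factor with an atom at $a$, and let $\rho$ be a Plancherel measure for $\nu$. The Plancherel identity for $\chi_{\{a\}}$ reads
\[
\nu(\{a\})^2\rho(\R^d)=\nu(\{a\}).
\]
So $N=\rho(\R^d)$ is finite, and every atom has mass $1/N$. If $(f_k)$ is an orthonormal basis of $L^2(\nu)$, then
\[
\dim L^2(\nu)=\sum_k\int|\langle f_k,e_\xi\rangle|^2\,d\rho(\xi)=\int\|e_\xi\|^2\,d\rho(\xi)=N.
\]
Thus $\nu$ is finitely supported, and hence uniform.

(ii) Suppose first that one factor, say $\nu$, has an atom. By (i) it is uniform on a finite set $F$, so
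\[
\cL_Q=\frac1{\#F}\sum_{a\in F}\mu*\delta_a.
\]
By directness the summands are concentrated on the disjoint sets $E_a$. Hence $\mu*\delta_a=\cL_{Q\cap E_a}$ for each $a\in F$. This is the second alternative.

It remains to show that if $\mu$ is not singular, then $\nu$ has an atom. Choose $c>0$ and a bounded set $E$ of positive Lebesgue measure with $\mu\ge c\chi_E\,dx$. There is $r>0$ such that $|E\cap(E+h)|>0$ for $|h|<2r$. Choose an open ball of radius $r$ with positive $\nu$-measure. If $\nu$ has no atoms, this ball contains disjoint Borel sets $S_1,S_2$ of positive $\nu$-measure. Let $\nu_i$ be the restriction of $\nu$ to $S_i$. Then
\[
\int(\chi_E*\nu_1)(\chi_E*\nu_2)\,dx=\iint|(E+y)\cap(E+y')|\,d\nu_1(y)\,d\nu_2(y')>0.
\]
So $\mu*\nu_1$ and $\mu*\nu_2$ are not mutually singular. But $\mu*\nu_i$ is concentrated on $\{z:z-p(z)\in S_i\}$, and these two sets are disjoint. This is a contradiction.

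(iii) Apply Theorem \ref{main} to the independent random vectors $X_k$ and $\sum_{j\ne k}X_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unfair}]
Let $C=GH$, where $G,H$ are monic with nonnegative coefficients. Let $\mu,\nu$ be the probability measures on $\Z$ with generating functions $G/G(1)$ and $H/H(1)$. Then $\mu*\nu$ is the uniform measure on $S$.

If this measure is spectral, Theorem \ref{dich}(i) shows that $\mu$ is uniform on its support. In the other two cases, $Q=S+[0,1]$ is centrally symmetric or a translational tile, and
\[
\cL_Q=\mu*(\nu*\cL_{[0,1]}).
\]
Theorem \ref{dich}(i) again shows that $\mu$ is uniform. So all nonzero coefficients of $G$ are equal, and they equal $1$ because $G$ is monic. The same argument applies to $H$.
\end{proof}

The proof works unchanged for polynomials in several variables, with the conclusion that each factor is a constant multiple of a $0$--$1$ polynomial.

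\section{Complementary spectra}

We recall Lewis's theorem in the form given in \cite[Section 2]{GL}. Let $\mu*\nu=\cL_{[0,1]}$. After translating the factors in opposite directions, there are integers $N_k\ge2$ and a partition $\{1,2,\dots\}=I\cup J$ such that $\mu$ is the convolution of the measures $\tau_k$ with $k\in I$, and $\nu$ is the convolution of those with $k\in J$. Here
\[
\tau_k=\frac1{N_k}\sum_{j=0}^{N_k-1}\delta_{j/M_k},\qquad M_k=N_1\cdots N_k,\quad M_0=1.
\]
One of $I,J$ may be finite.

For a nonzero integer $n$, let $v(n)$ be the least $k$ such that $M_k\nmid n$. Then
\begin{equation}\label{ultra}
v(n)<v(n')\quad\Longrightarrow\quad v(n\pm n')=v(n).
\end{equation}
The zero set of $\wh\tau_k$ is $M_{k-1}\Z\setminus M_k\Z$. Hence the zero sets of $\wh\mu$ and $\wh\nu$ are $\{n:v(n)\in I\}$ and $\{n:v(n)\in J\}$, respectively. Call $F\subset\Z$ \emph{$\nu$-orthogonal} if $v(f-f')\in J$ for all distinct $f,f'\in F$. The first lemma uses the tree structure of such sets, familiar from \cite{DHS,DHL}.

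\begin{Lem}\label{extend}
Every nonempty finite $\nu$-orthogonal set $F$ is contained in a spectrum of $\nu$ consisting of integers.
\end{Lem}

\begin{proof}
Choose $k$ so that the elements of $F$ are distinct modulo $M_k$, and put $J_k=J\cap[1,k]$. Enlarge $F$ to a set $F'\subset\Z$ that is maximal subject to $v(f-f')\in J_k$ for all distinct $f,f'\in F'$.

Let $i\le k$, and consider a residue class modulo $M_{i-1}$ that meets $F'$. If $i\notin J$, exactly one of its $N_i$ subclasses modulo $M_i$ meets $F'$. If $i\in J$, all of them do, since by \eqref{ultra} an integer from an empty subclass could be added to $F'$. Thus $\#F'=\prod_{i\in J_k}N_i$.

Write $\nu=\nu'*\nu''$, where $\nu'$ is the convolution of the $\tau_i$ with $i\in J_k$. The exponentials indexed by $F'$ are orthogonal in $L^2(\nu')$, and $\nu'$ has at most $\#F'$ atoms. So $F'$ is a spectrum of $\nu'$. The dilate of $\nu''$ by $M_k$ is a factor of $\cL_{[0,1]}$, and is spectral by \cite[Theorem 1.1]{GL}. Therefore $\nu''$ has a spectrum $\Lambda''$ with $0\in\Lambda''\subset M_k\Z$.

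By \cite{JP}, a set $\Lambda$ is a spectrum of a compactly supported probability measure $\tau$ if and only if $\sum_{\lambda\in\Lambda}|\wh\tau(\xi+\lambda)|^2\equiv1$. Since $\wh{\nu'}$ has period $M_k$,
\[
\sum_{f\in F'}\sum_{\lambda\in\Lambda''}|\wh\nu(\xi+f+\lambda)|^2
=\sum_{f\in F'}|\wh{\nu'}(\xi+f)|^2\sum_{\lambda\in\Lambda''}|\wh{\nu''}(\xi+f+\lambda)|^2=1.
\]
Hence $F'+\Lambda''$ is a spectrum of $\nu$ containing $F$.
\end{proof}

\begin{Lem}\label{cover}
Let $\Lambda_\mu\subset\Z$ be a spectrum of $\mu$, let $F$ be a nonempty finite $\nu$-orthogonal set, and let $n\in\Z$. There is $\lambda\in\Lambda_\mu$ such that $F\cup\{n-\lambda\}$ is $\nu$-orthogonal.
\end{Lem}

\begin{proof}
We may assume that $n\notin\Lambda_\mu+F$. For each $f\in F$, completeness gives $\lambda_f\in\Lambda_\mu$ with $\wh\mu(n-f-\lambda_f)\ne0$. So $k_f=v(n-f-\lambda_f)$ belongs to $J$. Moreover,
\begin{equation}\label{max}
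v(n-f-\lambda)\le k_f\qquad\text{for all }\lambda\in\Lambda_\mu.
\end{equation}
Indeed, otherwise \eqref{ultra} would give $v(\lambda-\lambda_f)=k_f\in J$, contradicting the orthogonality of $e_\lambda$ and $e_{\lambda_f}$ in $L^2(\mu)$.

Choose $f$ with $k_f$ maximal, and put $\lambda=\lambda_f$. For $f'\in F$, \eqref{max} gives $v(n-\lambda-f')\le k_{f'}\le k_f$. If $v(n-\lambda-f')=k_f$, this value lies in $J$. If it is smaller, then by \eqref{ultra} it equals $v(f-f')$, which also lies in $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compl}]
We may translate $\Lambda_\mu$, compensating by the opposite translation of $\Lambda_\nu$. So assume that $0\in\Lambda_\mu$, and hence $\Lambda_\mu\subset\Z$. Enumerate $\Z$ as $(n_i)_{i\ge1}$, and fix a dense sequence $(\phi_i)$ in $L^2(\nu)$.

Starting with $F_0=\{0\}$, we construct increasing finite $\nu$-orthogonal sets $F_i$. Given $F_{i-1}$, use Lemma \ref{cover} to add a point $n_i-\lambda$ with $\lambda\in\Lambda_\mu$. By Lemma \ref{extend}, the resulting set lies in a spectrum of $\nu$. Add finitely many points of that spectrum to obtain a set $F_i$ whose exponentials span a subspace within distance $1/i$ of each of $\phi_1,\dots,\phi_i$.

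The union $\Lambda_\nu=\bigcup_iF_i$ gives a complete orthonormal system in $L^2(\nu)$, and $\Lambda_\mu+\Lambda_\nu=\Z$. If an integer had two representations, some nonzero integer would be a difference of elements of $\Lambda_\mu$ and also of elements of $\Lambda_\nu$. Its value of $v$ would lie in $I\cap J$, which is empty.
\end{proof}

\section{Remarks and open questions}

The order structure of $\R^d$ is essential in Theorem \ref{main}. On the circle, Haar measure is spectral and equals its convolution with any probability measure. The orthogonality in Proposition \ref{key} survives there, but Lemma \ref{cheb} does not.

We have not determined for which $Q$ the original statement $\mathcal F(Q)$ holds, nor decided the conjecture of \cite{GL} as stated. We have also not treated the converse half of (Q3) in \cite{GL}. The following questions seem the natural next steps.

\medskip
\noindent{\bf (Q1):} Is every factorization of the uniform measure on a finite subset of $\Z$ direct?
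\medskip

This is equivalent to the full unfair $0$--$1$ polynomial conjecture. Our proofs need either symmetry or a Plancherel measure as in Proposition \ref{key}, and a general finite set need not have either.

\medskip
\noindent{\bf (Q2):} Is every factorization of $\cL_K$ direct when $K$ is a convex body without a centre of symmetry?

\medskip
\noindent{\bf (Q3):} Does every factor of a spectral measure have a Riesz basis of exponentials?
\medskip

Finally, directness is a statement about sets of full measure. For self-affine measures, Deng and Chen \cite{DC} conjectured that spectrality forces the stronger open set condition. This has been proved on the line \cite{Li} and in the plane \cite{Pl}. Our argument does not give the uniform separation that the conjecture requires.

\end{document}
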